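\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title[A Short Proof of the Stratified Limit]{A Short Proof of the Stratified Limit for the Inviscid 3D Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Widmayer's theorem that a strongly stratified, inviscid 3d Boussinesq flow splits into waves, which vanish in the limit, and a horizontal flow, which converges to a solution of the 2d Euler equations on each horizontal plane. The main point is that the radial integral in the kernel of the wave propagator can be evaluated explicitly. This removes the space variable from the phase, and dispersive decay then follows from one integration by parts in the polar angle. No frequency decomposition, Besov space, multidimensional stationary phase or Strichartz estimate is needed.
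\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In the Boussinesq approximation, an ideal fluid in $\R^3$ near a stable, linearly stratified state of rest obeys
\begin{equation}\label{eq:BQ}
\begin{cases}
 &\partial_t u+u\cdot\nabla u+\nabla p=\sigma T\vec{e}_3,\\
 &\partial_t T+u\cdot\nabla T=-\sigma u_3,\\
 &\div u=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $T$ is the rescaled deviation of the temperature from its linear profile, and $\sigma>0$ measures the strength of the stratification. As usual, the pressure is determined by $\nabla p=\nabla\Delta^{-1}\div(\sigma T\vec e_3-u\cdot\nabla u)$.

The right-hand side of \eqref{eq:BQ} generates internal gravity waves, which disperse on the time scale $\sigma^{-1}$. Widmayer \cite{W} identified the motion that is left as $\sigma\to\infty$. The purpose of this note is to give a short, self-contained proof of his result.

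\subsection{Main Theorem}
A subscript $h$ refers to the first two components or variables. For a vector field $f$ on $\R^3$ let
\begin{equation}\label{eq:P0}
 \PP_0f:=\left(f_h-\nabla_h\Delta_h^{-1}\div_h f_h,\;0\right)
\end{equation}
be its orthogonal projection onto horizontal, divergence-free fields. The following is \cite[Theorem 1.1]{W}, with the same hypotheses and the same decomposition, and with the rates made explicit.

\begin{thm}\label{thm:main}
Let $N\geq6$ and $L>0$. For $\sigma$ in an unbounded subset of $(0,\infty)$, let $(u^\sigma,T^\sigma)\in C([0,L],H^N)$ solve \eqref{eq:BQ} with initial data $(u_0,T_0)\in W^{5,1}$ independent of $\sigma$, and suppose that
\begin{equation}\label{eq:unif}
 M:=\sup_\sigma\sup_{0\leq t\leq L}\abs{(u^\sigma,T^\sigma)(t)}_{H^N}<\infty.
\end{equation}
Write $u^\sigma=v^\sigma+w^\sigma$ with $v^\sigma=(v^\sigma_1,v^\sigma_2,0):=\PP_0u^\sigma$. Then the system
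\begin{equation}\label{eq:Euler}
\begin{cases}
 &\partial_t\bar u+\bar u\cdot\nabla_h\bar u+\nabla_h\bar p=0,\\
 &\div_h\bar u=0,\\
 &\bar u(0)=(\PP_0u_0)_h
\end{cases}
\end{equation}
has a solution $\bar u\in C([0,L],H^5(\R^3;\R^2))$, and for all $t\in(0,L]$
\begin{align}
 \abs{(w^\sigma,T^\sigma)(t)}_{W^{1,\infty}}&\leq C(\sigma t)^{-\frac12},\label{eq:fast}\\
 \abs{v_h^\sigma(t)-\bar u(t)}_{L^2}&\leq C\sigma^{-\frac12},\label{eq:slow}
\end{align}
where $C$ depends only on $L$, $M$ and $\abs{(u_0,T_0)}_{W^{5,1}}$. In particular, both left-hand sides tend to zero as $\sigma\to\infty$.
\end{thm}

We comment on the known proofs, and on what is different here, before describing the argument.

\subsubsection*{Comparison to Earlier Work}
The difficulty of the theorem lies in the decay of the waves. It is governed by oscillatory integrals with phase $x\cdot\xi\pm\tau\abs{\xi_h}/\abs{\xi}$, which is singular on the vertical axis and degenerate on the horizontal plane. In \cite{W} one localizes to dyadic annuli, removes a neighborhood of that plane and applies three-dimensional stationary phase, obtaining a $\dot B^3_{1,1}\to L^\infty$ estimate. This follows the two-dimensional work of Elgindi and Widmayer \cite{EW}. Lee and Takada \cite{LT} combine Littman's theorem with a further dyadic decomposition near the singular set.

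Takada \cite{T} uses the resulting Strichartz estimates, together with an auxiliary forced linear system, to prove convergence in $L^q_tW^{1,\infty}_x$ for $4\leq q<\infty$. He also proves long-time existence, which is not our subject. Mu and Schochet \cite{MS} allow a weaker rotation in addition to the stratification, and we refer to Charve \cite{C} for the viscous problem and a survey. Gentil and Tabary \cite{GT} avoid the cutoffs at the singularity by deriving a Strichartz estimate from the Tomas--Stein theorem. Their bound is integrated in time, whereas \eqref{eq:fast} concerns each fixed time.

\subsubsection*{The Simplification}
The symbol of the wave propagator depends only on the direction $n=\xi/\abs{\xi}$, so we integrate in $\abs{\xi}$ first. This turns $e^{ix\cdot\xi}$ into a multiple of
$$(1-\abs{x\cdot n})\,e^{-\abs{x\cdot n}},$$
whose total variation along any meridian of the unit sphere is bounded \emph{independently of $x$}. It can therefore be treated as an amplitude. The remaining phase is $\pm\tau\sin\phi$, with $\phi$ the polar angle. It is smooth on $[0,\pi]$ and has a single, nondegenerate critical point.

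The same step takes care of the projection onto the waves. Its symbol is discontinuous on the vertical axis, so it does not preserve $L^1$ and cannot simply be composed with a decay estimate for the scalar propagators. In spherical angles it is a trigonometric polynomial, and we keep it inside the kernel.

\subsubsection*{Borrowed Ideas}
The nonlinear strategy, namely Duhamel's formula for the waves and an $L^2$ estimate for the horizontal flow, is Widmayer's. We run the $L^2$ estimate as a standard Cauchy argument, which also constructs $\bar u$, and we have no need for the vorticity formulation. The frame \eqref{eq:frame} is that of Craya and Herring (see \cite{H}). Lemma \ref{lem:vdC} is a case of van der Corput's lemma \cite[Chapter VIII]{S}, and we include its usual proof. Writing a kernel as an average of plane waves is classical \cite{J}, as is the study of Green's functions for internal waves (see \cite{V}). What we have not seen elsewhere is the proof of uniform decay through \eqref{eq:kernel} and \eqref{eq:variation}. No result of the works just cited is assumed below.

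\begin{proof}[Outline of the proof of Theorem \ref{thm:main}]
Section \ref{sec:reform} derives one equation for $v^\sigma$ and one for $(w^\sigma,T^\sigma)$. Section \ref{sec:disp} proves the linear decay estimate. In Section \ref{sec:limit} we deduce \eqref{eq:fast}, show that $v^\sigma$ is a Cauchy family, and recognize its limit as a solution of \eqref{eq:Euler}.
\end{proof}

\subsection{Notation}
We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $m(D)$ is the Fourier multiplier with symbol $m$. For $\xi_h\neq0$ we write $\xi=rn$ with $r=\abs{\xi}$ and use the orthonormal frame of spherical coordinates,
\begin{equation}\label{eq:frame}
 n=\begin{pmatrix}\sin\phi\cos\alpha\\ \sin\phi\sin\alpha\\ \cos\phi\end{pmatrix},\qquad
 a=\begin{pmatrix}-\sin\alpha\\ \cos\alpha\\ 0\end{pmatrix},\qquad
 b=\begin{pmatrix}\cos\phi\cos\alpha\\ \cos\phi\sin\alpha\\ -\sin\phi\end{pmatrix},
\end{equation}
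where $0<\phi<\pi$ and $\alpha$ is taken modulo $2\pi$. The symbol of $\PP_0$ is $aa^\intercal$, so $\PP_0$ has norm one on every $H^s$. The reflection $\xi\mapsto-\xi$ acts by $(\phi,\alpha)\mapsto(\pi-\phi,\alpha+\pi)$, so $b$ and $\sin\phi$ are even in $\xi$.

\section{Splitting the Equations}\label{sec:reform}
In this section $\sigma$ is fixed and omitted as a superscript. We put
$$U:=(u,T),\qquad U_0:=(u_0,T_0),\qquad W:=(w,T),\qquad F:=(u\cdot\nabla u,\,u\cdot\nabla T).$$
By \eqref{eq:BQ}, both $F$ and $\partial_tU$ belong to $C([0,L],H^{N-1})$. The waves are propagated by the $4\times4$ symbol
\begin{equation}\label{eq:G}
 G_\tau(\xi):=\begin{pmatrix}
 \cos(\tau\sin\phi)\,bb^\intercal&-\sin(\tau\sin\phi)\,b\\
 \sin(\tau\sin\phi)\,b^\intercal&\cos(\tau\sin\phi)
 \end{pmatrix},
\end{equation}
which is uniformly bounded, even in $\xi$ and homogeneous of degree zero.

\begin{lemma}\label{lem:split}
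For $0\leq t\leq L$ we have
\begin{gather}
 \partial_tv+\PP_0(v\cdot\nabla v)=R,\qquad R:=-\PP_0(v\cdot\nabla w+w\cdot\nabla u),\label{eq:v}\\
 W(t)=G_{\sigma t}(D)U_0-\int_0^tG_{\sigma(t-s)}(D)F(s)\,ds.\label{eq:W}
\end{gather}
\end{lemma}

\begin{proof}
Since $a$ is orthogonal to $n$ and $\vec e_3$, the projection $\PP_0$ annihilates $\nabla p$ and $T\vec e_3$. Applying it to the first equation of \eqref{eq:BQ} gives \eqref{eq:v}.

Since $n\cdot\hat u=0$, we have $\hat w=(b\cdot\hat u)\,b$ and $\hat u_3=-\sin\phi\;(b\cdot\hat u)$. Let $E$ be the $2\times4$ matrix $\left(\begin{smallmatrix}b^\intercal&0\\0&1\end{smallmatrix}\right)$ and set $Z:=E\hat U=(b\cdot\hat u,\hat T)$, so that $\hat W=E^\intercal Z$. Using $b\cdot n=0$ and $b\cdot\vec e_3=-\sin\phi$, we obtain from \eqref{eq:BQ}
$$\partial_tZ=\sigma\sin\phi\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z-E\hat F.$$
The homogeneous flow is the rotation by the angle $\sigma t\sin\phi$. Multiplied by $E^\intercal$ on the left and by $E$ on the right, this rotation becomes $G_{\sigma t}$. Hence Duhamel's formula for $Z$ yields \eqref{eq:W}.
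\end{proof}

\section{Dispersive Decay}\label{sec:disp}
We need only one oscillatory integral, and it is one-dimensional.

\begin{lemma}\label{lem:vdC}
For every Lipschitz function $g:[0,\pi]\to\C$ and every $\tau>0$,
$$\abs{\int_0^\pi e^{\pm i\tau\sin\phi}g(\phi)\,d\phi}\leq14\,\tau^{-\frac12}\left(\abs{g}_{L^\infty}+\abs{g'}_{L^1}\right).$$
\end{lemma}

\begin{proof}
We may assume that $\abs{g}_{L^\infty}+\abs{g'}_{L^1}=1$ and that $\delta:=\tau^{-1/2}<1$, as the claim is trivial for $\tau\leq1$. The set $\abs{\phi-\frac\pi2}<\delta$ contributes at most $2\delta$. On each of the two remaining intervals $I$, the function $1/\cos\phi$ is monotone, of one sign and at most $2/\delta$ in modulus. Integrating by parts,
$$\tau\abs{\int_Ie^{\pm i\tau\sin\phi}g\,d\phi}\leq2\sup_I\abs{\frac{g}{\cos\phi}}+\int_I\abs{\Big(\frac{g}{\cos\phi}\Big)'}d\phi\leq\frac6\delta.$$
The total is at most $2\delta+12(\tau\delta)^{-1}=14\,\tau^{-1/2}$.
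\end{proof}

\begin{prop}\label{prop:disp}
There is an absolute constant $C$ such that for all $\tau>0$ and $f\in W^{4,1}(\R^3;\R^4)$,
\begin{equation}\label{eq:disp}
 \abs{G_\tau(D)f}_{L^\infty}\leq C\tau^{-\frac12}\abs{(1-\Delta)^2f}_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
As $(1+\abs{\xi}^2)^{-2}$ is integrable on $\R^3$, Fubini's theorem gives
$$G_\tau(D)f=K_\tau*(1-\Delta)^2f,\qquad K_\tau(x):=\frac1{(2\pi)^3}\int_{\R^3}e^{ix\cdot\xi}\frac{G_\tau(\xi)}{(1+\abs{\xi}^2)^2}\,d\xi.$$
It suffices to show that $\abs{K_\tau(x)}\leq C\tau^{-1/2}$ for all $x$.

Because $G_\tau$ is even, we may replace $e^{ix\cdot\xi}$ by $\cos(x\cdot\xi)$. Because it does not depend on $r$, spherical coordinates give
\begin{equation}\label{eq:kernel}
 K_\tau(x)=\frac1{(2\pi)^3}\int_0^{2\pi}\!\!\int_0^\pi G_\tau(n)\,k(x\cdot n)\sin\phi\,d\phi\,d\alpha,
\end{equation}
where\footnote{Subtract $\int_0^\infty\frac{\cos(rs)}{(1+r^2)^2}\,dr=\frac\pi4(1+\abs{s})e^{-\abs{s}}$ from $\int_0^\infty\frac{\cos(rs)}{1+r^2}\,dr=\frac\pi2e^{-\abs{s}}$.}
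$$k(s):=\int_0^\infty\frac{r^2\cos(rs)}{(1+r^2)^2}\,dr=\frac\pi4(1-\abs{s})\,e^{-\abs{s}}.$$
In particular $k$ is bounded and Lipschitz, and $k'\in L^1(\R)$.

Fix $x$ and $\alpha$. Then $x\cdot n$ has the form $A\cos(\phi-\phi_0)$, so $[0,\pi]$ is a union of at most two intervals on which it is monotone in $\phi$. Substituting $s=x\cdot n$ on each of them, we find
\begin{equation}\label{eq:variation}
 \int_0^\pi\abs{\partial_\phi\big[k(x\cdot n)\big]}\,d\phi\leq2\abs{k'}_{L^1(\R)}.
\end{equation}
By \eqref{eq:G}, each entry of $G_\tau(n)\sin\phi$ equals $e^{i\tau\sin\phi}q_++e^{-i\tau\sin\phi}q_-$, where $q_\pm$ are trigonometric polynomials in $(\phi,\alpha)$ that do not depend on $\tau$. By \eqref{eq:variation}, the amplitudes $g(\phi):=q_\pm\,k(x\cdot n)$ satisfy $\abs{g}_{L^\infty}+\abs{g'}_{L^1}\leq C$ uniformly in $x$ and $\alpha$. Lemma \ref{lem:vdC} thus bounds the inner integral in \eqref{eq:kernel} by $C\tau^{-1/2}$, and integration in $\alpha$ finishes the proof.
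\end{proof}

\section{The Limit of Strong Stratification}\label{sec:limit}
We return to the setting of Theorem \ref{thm:main}. Constants, including those implicit in $\lesssim$, may now depend on $L$, $M$ and $\abs{U_0}_{W^{5,1}}$, but on nothing else.

\begin{prop}\label{prop:limit}
For all $t\in(0,L]$ and any two values $\sigma\leq\rho$ of the parameter,
$$\abs{W^\sigma(t)}_{W^{1,\infty}}\lesssim(\sigma t)^{-\frac12}\qquad\text{and}\qquad\abs{v^\sigma(t)-v^\rho(t)}_{L^2}\lesssim\sigma^{-\frac12}.$$
\end{prop}

\begin{proof}
\emph{Decay of the Waves.} The Leibniz rule and the Cauchy--Schwarz inequality give $\abs{F^\sigma}_{W^{5,1}}\lesssim\abs{U^\sigma}_{H^6}^2\leq M^2$. We apply Proposition \ref{prop:disp} to \eqref{eq:W} and to its first spatial derivatives, which commute with $G_\tau(D)$:
$$\abs{W^\sigma(t)}_{W^{1,\infty}}\lesssim\frac{\abs{U_0}_{W^{5,1}}}{\sqrt{\sigma t}}+\int_0^t\frac{M^2}{\sqrt{\sigma(t-s)}}\,ds\lesssim(\sigma t)^{-\frac12}.$$

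\emph{Convergence of the Horizontal Flow.} The remainder in \eqref{eq:v} obeys $\abs{R^\sigma}_{L^2}\lesssim\abs{u^\sigma}_{H^1}\abs{w^\sigma}_{W^{1,\infty}}$. Since $t^{-1/2}$ is integrable at zero, the first step shows that
\begin{equation}\label{eq:R}
 \int_0^L\abs{R^\sigma(t)}_{L^2}\,dt\lesssim\sigma^{-\frac12}.
\end{equation}
The difference $d:=v^\sigma-v^\rho$ vanishes at $t=0$ and solves
$$\partial_td+\PP_0\left(d\cdot\nabla v^\sigma+v^\rho\cdot\nabla d\right)=R^\sigma-R^\rho.$$
We take the $L^2$ inner product with $d=\PP_0d$. The term $v^\rho\cdot\nabla d$ contributes nothing because $\div v^\rho=0$, and so
\begin{equation}\label{eq:energy}
 \frac12\partial_t\abs{d}_{L^2}^2\leq\abs{\nabla v^\sigma}_{L^\infty}\abs{d}_{L^2}^2+\abs{R^\sigma-R^\rho}_{L^2}\abs{d}_{L^2}.
\end{equation}
Sobolev embedding gives $\abs{\nabla v^\sigma}_{L^\infty}\leq CM$. By Gr\"onwall's inequality and \eqref{eq:R},
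\[
 \abs{d(t)}_{L^2}\leq e^{CML}\int_0^L\left(\abs{R^\sigma}_{L^2}+\abs{R^\rho}_{L^2}\right)ds\lesssim\sigma^{-\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[End of the Proof of Theorem \ref{thm:main}]
The first bound of Proposition \ref{prop:limit} is \eqref{eq:fast}. By the second, $v^\sigma$ converges in $C([0,L],L^2)$ to a field $\bar v=(\bar u,0)$ with $\div_h\bar u=0$, and letting $\rho\to\infty$ gives \eqref{eq:slow}.

The $v^\sigma$ are uniformly bounded in $H^6$, so by interpolation they converge in $C([0,L],H^5)$. Together with \eqref{eq:R}, this lets us pass to the limit in the time integral of \eqref{eq:v}:
\begin{equation}\label{eq:limit}
 \bar v(t)+\int_0^t\PP_0(\bar v\cdot\nabla\bar v)\,ds=\PP_0u_0.
\end{equation}
Now $\bar v\cdot\nabla\bar v=(\bar u\cdot\nabla_h\bar u,0)$ and $\div_h(\bar u\cdot\nabla_h\bar u)=\sum_{i,j=1}^2\partial_i\partial_j(\bar u_i\bar u_j)$. In view of \eqref{eq:P0}, equation \eqref{eq:limit} is therefore exactly \eqref{eq:Euler}, with the pressure
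\[
 \bar p:=-\sum_{i,j=1}^2\Delta_h^{-1}\partial_i\partial_j(\bar u_i\bar u_j)\in C([0,L],H^5).\qedhere
\]
\end{proof}

\begin{remark}[The Limiting Solution]
Since $H^5(\R^3)\subset C^1$, the equations \eqref{eq:Euler} hold classically on every horizontal plane. Any other solution in $C([0,L],H^3)$ with $\nabla_h\bar p\in C([0,L],L^2)$ also satisfies \eqref{eq:limit}. It thus coincides with $\bar u$, by \eqref{eq:energy} without the remainders.
\end{remark}

\begin{remark}[Weaker Hypotheses]
If no rate is wanted, both convergences hold for any real $N>\frac52$ and without the assumption $U_0\in W^{5,1}$. Indeed, fix $t>0$ and let $J_\epsilon:=e^{\epsilon\Delta}$. By the Cauchy--Schwarz inequality in $\xi$,
$$\abs{(1-J_\epsilon)W^\sigma(t)}_{W^{1,\infty}}\leq CM\abs{(1+\abs{\xi})^{1-N}\big(1-e^{-\epsilon\abs{\xi}^2}\big)}_{L^2},$$
which tends to zero with $\epsilon$, uniformly in $\sigma$. Now fix $\epsilon$, apply $J_\epsilon$ to \eqref{eq:W} and let $\sigma\to\infty$. The integral term tends to zero in $W^{1,\infty}$ by \eqref{eq:disp}, since $\abs{J_\epsilon F^\sigma}_{W^{5,1}}\leq C_\epsilon\abs{F^\sigma}_{L^1}\leq C_\epsilon M^2$. So does the free term: this follows from \eqref{eq:disp} for Schwartz data, and in general by density, because the operators $J_\epsilon G_\tau(D):H^N\to W^{1,\infty}$ are uniformly bounded.

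Hence $W^\sigma(t)\to0$ in $W^{1,\infty}$, and the integral in \eqref{eq:R} tends to zero by dominated convergence. The rest of the proof applies with $H^5$ replaced by $H^s$, $\frac52<s<N$.
\end{remark}

\end{document}
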